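\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newtheorem*{examplecont}{Example 1 (continued)}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathcal R}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Lv}{\mathcal L_v}
\newcommand{\Ov}{(v^{-1}\mathbb N_0)^d}
\newcommand{\dtp}[2]{\langle #1,#2\rangle}
\let\rho=\varrho

\title{On the Normal Cones of Chemical Reaction Networks:\\
A Short Proof of the Lyapunov Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agazzi, Dembo and Eckmann obtained large deviations for asiphonic strongly endotactic chemical reaction networks (\textsc{crn}s) from a bound on the generator applied to a power of a weighted entropy. We give a short, constructive proof of this bound. We expand the vector of logarithmic concentrations in the generators of one normal cone of the complex polytope, and use the pigeonhole principle to split the coefficients into large and small ones. The boundary of phase space needs no separate treatment. The proof also lowers the required volume from an exponential to a power of the total concentration, and an example shows that this power is optimal.
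\end{abstract}

\tableofcontents

\section{Introduction}

The paper \cite{ADE1} derives a Large Deviation Principle (\textsc{ldp}) for stochastic mass action kinetics from a Lyapunov condition, and verifies this condition for asiphonic strongly endotactic (\textsc{ase}) networks. The main theorem of its sequel, \cite[Theorem 4.11]{ADE2}, extends the verification to a weighted version of this class. Here we prove that theorem again, for all weights and with explicit constants. Apart from calculus, we use only the theorems of Minkowski and Carath\'eodory on convex cones.

Strongly endotactic networks were introduced by Gopalkrishnan, Miller and Shiu \cite{GMS}, who showed that the entropy decreases along the deterministic dynamics outside a compact set. In each fixed direction of logarithmic phase space this follows quickly from the definition. The difficulty is uniformity near the directions where the dominant reaction changes. The stochastic model adds a second difficulty, since a reaction is switched off when it lacks input molecules.

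We know of three earlier proofs of the Lyapunov bound. The one in \cite{ADE1} argues by contradiction, using the toric jets of \cite{GMS}. The one in \cite{ADE2} is constructive. It covers the sphere by shrinking neighborhoods of the cells dual to the faces of the complex polytope, estimates angles in each of them, and does so for every possible set of extinct species. The simplest of the three is due to Anderson, Cappelletti, Kim and Nguyen \cite[Theorem 6.1]{ACKN}. They first characterize strongly endotactic networks in terms of the tier sequences of \cite{And}, and then deduce the bound, for the unweighted entropy, from the behavior of the reactions along such sequences. Tier sequences remain the tool for estimates of this type in recent work \cite{AACLM}.

Our proof needs no covering, no subsequences and no distinction of cases according to the support of the state. The first difficulty is settled by Lemma~\ref{l:cone}. On a normal cone all the relevant quantities are linear, so it is enough to know them on finitely many generators. The second is settled by evaluating monomials at $x+v^{-1}(1,\dots,1)$, where $x$ is the state and $v$ the volume. The true rates differ from these monomials by $O(1/v)$ on bounded sets, boundary included. This error is harmless because the inflow reaction keeps the largest monomial at least $1$.

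Several ingredients have precedents. Separation of scales underlies both jets and tiers. Checking an inequality on extreme directions, as we do in Lemma~\ref{l:cone}(a), is a step in the proof of \cite[Lemma 4.26(f)]{ADE2}, and an exponential recursion like \eqref{e:T} appears in \cite[Def.~4.16]{ADE2}. Moving the state off the boundary before comparing monomials is also a known device, see \cite{AK,PDZL}. What we add is the use of a gap between conic coefficients in place of jets, tiers or coverings, together with the uniform treatment of the boundary. As a by-product, the volume threshold $e^\rho$ of \cite{ADE2,ACKN} for states of size less than $\rho$ becomes $O(\rho^{L-1})$, where $L$ is the largest order of a reaction.

Section~\ref{s:model} fixes the model, and Section~\ref{s:ldp} recalls the role of the Lyapunov bound. Section~\ref{s:top} states and proves the theorem. In Section~\ref{s:rem} we show that the exponent $L-1$ cannot be lowered.

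\section{The model}\label{s:model}

A \textsc{crn} consists of species $\Sp=\{s_1,\dots,s_d\}$ and a finite set $\R$ of reactions. Reaction $r$ has an \emph{input complex} $y^r\in\mathbb N_0^d$, an \emph{output complex} $y^r+c^r\in\mathbb N_0^d$ and a rate constant $k_r>0$. We set
\[
L:=\max\big\{1,\max_r\|y^r\|_1\big\}\,,\qquad \bar k:=\sum_{r\in\R}k_r\,,\qquad x^y:=\prod_i x_i^{y_i}\,.
\]

\begin{example}\label{ex:1}
For an integer $L\ge2$, the reactions
\begin{equation}\label{e:ex}
\emptyset\ \overset{r_1}{\rightharpoonup}\ (L-1)A+B\ \overset{r_2}{\rightharpoonup}\ 2B\ \overset{r_3}{\rightharpoonup}\ \emptyset
\end{equation}
form a \textsc{crn} with $d=2$ and input complexes $(0,0)$, $(L-1,1)$ and $(0,2)$.
\end{example}

\subsection{Deterministic mass action kinetics}

In the deterministic model the concentrations $x\in\Rr_+^d$ solve
\begin{equation}\label{e:ode}
\frac{{\rm d}x}{{\rm d}t}=\sum_{r\in\R}k_r\,x^{y^r}c^r\,.
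\end{equation}

\subsection{Stochastic mass action kinetics}

In a volume $v\ge1$ the concentrations form a jump process $X^v_t$ on $\Ov$ with generator
\begin{equation}\label{e:gen}
\Lv F(x):=v\sum_{r\in\R}\Lambda_{r,v}(x)\big(F(x+v^{-1}c^r)-F(x)\big)\,,
\end{equation}
where, writing $t_+=\max(t,0)$,
\begin{equation}\label{e:rates}
\Lambda_{r,v}(x):=k_r\,v^{-\|y^r\|_1}\prod_{i=1}^d\binom{vx_i}{y^r_i}\,y^r_i!
=k_r\prod_{i=1}^d\ \prod_{0\le l<y_i^r}\Big(x_i-\frac lv\Big)_+\,.
\end{equation}
If $\Lambda_{r,v}(x)>0$, then $vx\ge y^r$ componentwise, so that $x+v^{-1}c^r\in\Ov$. Summands of \eqref{e:gen} with zero rate are read as $0$.

\section{Large deviations theory}\label{s:ldp}

The rates \eqref{e:rates} may vanish at the boundary and need not be globally Lipschitz, so the classical sample path \textsc{ldp} does not apply to $X^v_t$. The following hypothesis serves as a substitute.

\begin{assumption}[{\cite[Ass.~A.1]{ADE1}}]\label{a:1}\
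\begin{itemize}
\item[(a)] For some $b<\infty$, some continuous $U>0$ with compact level sets and some non-decreasing function $v'$, the $v$-th power of $U$ satisfies $\Lv U^v(x)\le e^{bv}$ whenever $x\in\Ov$ and $v>v'(\|x\|_1)$.
\item[(b)] Started at $0$, the process has a positive probability of visiting a state in which all species are present.
\end{itemize}
\end{assumption}

Under Assumption~\ref{a:1}, if $X_0^v\to x_0$, the paths of $X^v_t$ on any interval $[0,T]$ obey an \textsc{ldp} in the uniform topology, with speed $v$ and a good rate function \cite[Theorem 1.6]{ADE1}. This fact motivates what follows, but none of our proofs uses it.

\section{Topological conditions}\label{s:top}

Let $a\in\Rr^d_{>0}$ be a weight vector with $\|a\|_1=d$. For $w\in\Rr^d$ and $r\in\R$ we define
\begin{equation}\label{e:gh}
g_r(w):=\max_{q\in\R}\,\dtp{w}{y^q-y^r}\ \ge 0\,,\qquad h_r(w):=\sum_{i=1}^d a_i\,c^r_i\,w_i\,.
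\end{equation}
Thus $g_r(w)=0$ exactly when $y^r$ lies on the face exposed by $w$ of the \emph{complex polytope}, the convex hull of the input complexes. In this notation the conditions of \cite{ADE2} read as follows.

\begin{definition}\label{d:endo}
A \textsc{crn} is \emph{strongly endotactic} with weight $a$ if for every $w\ne0$:
\begin{itemize}
\item[\rm(E1)] every reaction with $g_r(w)=0$ has $h_r(w)\le0$;
\item[\rm(E2)] some reaction with $g_r(w)=0$ has $h_r(w)<0$.
\end{itemize}
\end{definition}

\begin{definition}\label{d:ase}
A non-empty set $\mathcal P\subseteq\Sp$ is a \emph{siphon} if no reaction has an output species in $\mathcal P$ without having an input species in $\mathcal P$. A \textsc{crn} is \textsc{ase} if it has no siphon and is strongly endotactic with some weight.
\end{definition}

The absence of siphons gives Assumption~\ref{a:1}(b), see \cite{ADE1}. We need only one of its consequences: since $\Sp$ is not a siphon,
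\begin{equation}\label{e:inflow}
y^q=0\quad\text{for some }q\in\R\,.
\end{equation}

\begin{examplecont}
The network \eqref{e:ex} is \textsc{ase} with $a=(1,1)$. It has no siphon, because $r_1$ creates both species from nothing. Its complex polytope is a triangle, of which each $w\neq0$ exposes a vertex or an edge. All output complexes lie in the triangle, which gives {\rm(E1)}. The cycle \eqref{e:ex} leaves every vertex and every edge, which gives {\rm(E2)}.
\end{examplecont}

With $f(u):=u(\log u-1)\ge-1$ and $f(0):=0$, the weighted entropy is
\begin{equation}\label{e:U}
U(x):=d+1+\sum_{i=1}^d a_if(x_i)=1+\sum_{i=1}^d a_i\big(f(x_i)+1\big)\ \ge1\,.
\end{equation}
The next result is \cite[Theorem 4.11]{ADE2}, with a polynomial choice of $v^*$. It shows that \textsc{ase} networks satisfy Assumption~\ref{a:1}(a).

\begin{theorem}[Existence of a Lyapunov function]\label{t:main}
Consider an \textsc{ase} network and any weight $a$ with which it is strongly endotactic. There are finite constants $b$ and $v_0\ge1$ such that, for all $\rho>0$, all $v\ge v^*(\rho):=v_0(1+\rho)^{L-1}$ and all $x\in\Ov$ with $\|x\|_1<\rho$,
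\begin{equation}\label{e:main}
\Lv U^v(x)\le e^{bv}\,.
\end{equation}
\end{theorem}

We briefly explain the meaning of \eqref{e:gh}. At a point with logarithmic coordinates $z$, the monomial of reaction $r$ is $e^{-g_r(z)}$ times the largest monomial. A jump along $r$ changes $vU$ by about $h_r(z)$. The drift of $U$ is therefore governed by the products $e^{-g_r(z)}h_r(z)$. We will see that all of them are bounded above, and that for large $z$ one of them is very negative.

\subsection{Proof of the main theorem (Theorem \ref{t:main})}

We fix the network and the weight $a$. The theorem is a consequence of the following bound far from the origin.

\begin{proposition}\label{p:neg}
There are finite $\rho_0,v_0\ge1$ such that $\Lv U^v(x)<0$ whenever $x\in\Ov$, $\rho_0\le\|x\|_1<\rho$ and $v\ge v_0(1+\rho)^{L-1}$.
\end{proposition}

\begin{remark}\label{r:reduce}
Proposition~\ref{p:neg} implies Theorem~\ref{t:main}. Indeed, only states with $\|x\|_1<\rho_0$ remain. There the rates sum to at most $\alpha:=\bar k\rho_0^L$. If $\beta$ is the maximum of $U$ on $\{x\in\Rr^d_+:\|x\|_1\le\rho_0+\max_r\|c^r\|_1\}$, then $\Lv U^v(x)\le v\alpha\beta^v\le e^{bv}$ with $b:=\alpha+\log\beta$.
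\end{remark}

\subsubsection{Cone-dependent estimates}

We use two classical facts \cite[Chapter 7]{Sch}. A cone in $\Rr^d$ defined by finitely many homogeneous linear inequalities is the set of nonnegative combinations of finitely many generators (Minkowski). Each of its points is a positive combination of linearly independent generators (Carath\'eodory).

\begin{lemma}\label{l:cone}\
\begin{itemize}
\item[(a)] There is a finite $K\ge1$ such that $h_r(z)\le Kg_r(z)$ for all $z\in\Rr^d$ and $r\in\R$.
\item[(b)] For every $M>0$ there is a finite $R>0$ such that, whenever $\|z\|_\infty>R$, some reaction $r$ satisfies
\[
g_r(z)\le R\qquad\text{and}\qquad h_r(z)\le-Me^{g_r(z)}\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The normal cones $N_q:=\{w:\dtp{w}{y^q-y^r}\ge0\text{ for all }r\}$, $q\in\R$, cover $\Rr^d$. On $N_q$ we have $g_r(w)=\dtp{w}{y^q-y^r}$, so every $g_r$, like every $h_r$, is linear there. Choose finitely many nonzero generators $n$ for each cone, scaled so that each of the numbers $g_r(n)$ and $|h_r(n)|$ is either $0$ or at least $1$. Take $K\ge1$ such that all these numbers, and all the norms $\|n\|_\infty$, are at most $K/d$. Every $z$ can be written as
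\begin{equation}\label{e:cara}
z=\sum_i t_in_i\,,\qquad t_i>0\,,
\end{equation}
with at most $d$ linearly independent generators $n_i$ of a single cone.

(a) For a generator $n$, either $g_r(n)=0$ and then $h_r(n)\le0$ by (E1), or $g_r(n)\ge1$ and then $h_r(n)\le Kg_r(n)$. Linearity on the cone extends the inequality to \eqref{e:cara}.

(b) Define an increasing sequence, and the constant $R$, by
\begin{equation}\label{e:T}
T_0:=0\,,\qquad T_{j+1}:=KT_j+Me^{KT_j}\,,\qquad R:=KT_d\,.
\end{equation}
If $\|z\|_\infty>R$, then some coefficient in \eqref{e:cara} exceeds $T_d$. There are at most $d-1$ others, so one of the $d$ intervals $(T_j,T_{j+1}]$, $0\le j<d$, contains no coefficient. For this $j$ write $z=w+u$, where $w$ collects the terms with $t_i>T_{j+1}$ and $u$ those with $t_i\le T_j$. By linear independence $w\ne0$, so (E2) provides a reaction $r$ with $g_r(w)=0$ and $h_r(w)<0$.

Since $g_r\ge0$, every generator $n_i$ occurring in $w$ has $g_r(n_i)=0$, hence $h_r(n_i)\le0$ by (E1). For at least one of them $h_r(n_i)$ is negative, hence at most $-1$. Thus $h_r(w)\le-T_{j+1}$. Both $g_r(u)$ and $h_r(u)$ are at most $KT_j$, and therefore
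\[
g_r(z)\le KT_j\le R\,,\qquad h_r(z)\le KT_j-T_{j+1}=-Me^{KT_j}\le-Me^{g_r(z)}\,.\qedhere
\]
\end{proof}

\begin{examplecont}
The reaction in (b) need not have the largest monomial. Take $L=2$ and $z=(t+1,t)$ with $t$ large. The largest monomial belongs to $r_2$, but $h_{r_2}(z)=-1$ stays bounded. Dropping the small term of $z=(t+\frac12)(1,1)+\frac12(1,-1)$ exposes a whole edge. This selects $r_3$, for which $g_{r_3}(z)=1$ and $h_{r_3}(z)=-2t$.
\end{examplecont}

\subsubsection{Bounding terms}

For $v\ge1$ and $x\in\Ov$, possibly on the boundary, we put
\begin{equation}\label{e:pz}
p_i:=x_i+\frac1v\,,\qquad z_i:=\log p_i\,,\qquad H:=\max_{q\in\R}p^{y^q}\,.
\end{equation}
Then $p^{y^r}=He^{-g_r(z)}$, and $H\ge1$ by \eqref{e:inflow}. We also set $C:=\max_r\sum_ia_i(c^r_i-1)^2$.

\begin{lemma}\label{l:terms}
If $\|x\|_1<\rho$, then for every $r\in\R$
\begin{equation}\label{e:ratebd}
k_r\Big(e^{-g_r(z)}-\frac{L^2(1+\rho)^{L-1}}{v}\Big)\le\frac{\Lambda_{r,v}(x)}{H}\le k_re^{-g_r(z)}\,.
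\end{equation}
If $\Lambda_{r,v}(x)>0$, then
\begin{equation}\label{e:jumpbd}
\frac{U^v(x+v^{-1}c^r)}{U^v(x)}\le\exp\Big(\frac{h_r(z)+C}{U(x)}\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:rates}, one obtains $\Lambda_{r,v}(x)/k_r$ from $p^{y^r}$ by lowering each of its at most $L$ factors by at most $L/v$. All factors stay in $[0,1+\rho]$. Changing them one at a time gives
\[
0\le p^{y^r}-\Lambda_{r,v}(x)/k_r\le L^2(1+\rho)^{L-1}/v\,,
\]
and division by $H\ge1$ yields \eqref{e:ratebd}.

Next, convexity of $f$ and the inequality $\log t\le t-1$ show that for $u\ge0$
\[
0\le f(u)-f(p_i)-(u-p_i)z_i=u\log\frac{u}{p_i}-u+p_i\le\frac{(u-p_i)^2}{p_i}\le v(u-p_i)^2\,.
\]
We use the upper bound at $u=x_i+c_i^r/v$ and the lower bound at $u=x_i$, and subtract:
\[
v\big(f(x_i+c^r_i/v)-f(x_i)\big)\le c^r_iz_i+(c^r_i-1)^2\,.
\]
Summing with the weights $a_i$ gives $v\big(U(x+v^{-1}c^r)-U(x)\big)\le h_r(z)+C$. Now \eqref{e:jumpbd} follows from $1+t\le e^t$.
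\end{proof}

\subsubsection{Proof of Theorem \ref{t:main}}

By Remark~\ref{r:reduce} it suffices to prove Proposition~\ref{p:neg}. Take $K$ from Lemma~\ref{l:cone}(a), enlarged so that $K\ge C$. Let $R$ be given by Lemma~\ref{l:cone}(b) for
\begin{equation}\label{e:const}
M:=\frac{24K\bar k}{\min_rk_r}\,,\qquad\text{and then set}\qquad \rho_0:=\frac{dMe^R}{\min_ia_i}\,,\qquad v_0:=2L^2e^R\,.
\end{equation}
Let $x$ and $v$ be as in the proposition, and write $g_r=g_r(z)$, $h_r=h_r(z)$ for $z$ of \eqref{e:pz}. Since $\min_j a_j\le1$, some coordinate satisfies $x_i\ge Me^R/\min_ja_j\ge Me^R>e^2$. Hence
\[
\|z\|_\infty>R\qquad\text{and}\qquad U(x)\ge a_if(x_i)\ge a_ix_i\ge Me^R\ge K\,.
\]
Put $\Psi_u(t):=u(e^{t/u}-1)$ for $u>0$. This function increases in $t$. By convexity of the exponential, it is non-increasing in $u$ and satisfies $\Psi_u(-t)\le-t/2$ for $0\le t\le u$. From \eqref{e:gen} and \eqref{e:jumpbd} we get
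\begin{equation}\label{e:sum}
\frac{\Lv U^v(x)}{vH\,U^{v-1}(x)}\le\sum_{r\in\R}\frac{\Lambda_{r,v}(x)}{H}\,\Psi_{U(x)}(h_r+C)\,.
\end{equation}

For every reaction, Lemma~\ref{l:cone}(a) gives $h_r+C\le K(g_r+1)$. As $U(x)\ge K$,
\[
\Psi_{U(x)}(h_r+C)\le\Psi_K\big(K(g_r+1)\big)\le Ke^{g_r+1}\,.
\]
By \eqref{e:ratebd}, the $r$-th summand of \eqref{e:sum} is thus at most $eKk_r$.

Now let $r$ be the reaction from Lemma~\ref{l:cone}(b). Because $g_r\le R$ and $v\ge v_0(1+\rho)^{L-1}$, the bound \eqref{e:ratebd} gives $\Lambda_{r,v}(x)/H\ge\frac12k_re^{-g_r}$. Because $C\le M/2$, we have $h_r+C\le-\frac12Me^{g_r}$, and here $\frac12Me^{g_r}\le U(x)$. Hence $\Psi_{U(x)}(h_r+C)\le-\frac14Me^{g_r}$, and this summand is at most $-k_rM/8\le-3K\bar k$.

The right-hand side of \eqref{e:sum} is therefore at most $(e-3)K\bar k<0$. This proves Proposition~\ref{p:neg} and Theorem~\ref{t:main}.\qed

\begin{remark}
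The constants are fixed in the order $C,K,M,R,\rho_0,v_0,b$. They depend only on the network, its rate constants and $a$. Once generators of the normal cones are known, they can be computed from \eqref{e:T}, \eqref{e:const} and Remark~\ref{r:reduce}. Since $e^\rho\ge v^*(\rho)$ for large $\rho$, Proposition~\ref{p:neg} also contains the negativity statement \cite[Proposition 4.17]{ADE2}.
\end{remark}

\section{Thresholds and hypotheses: Some remarks}\label{s:rem}

We first show that the exponent in $v^*(\rho)$ is optimal for every $L\ge2$.

\begin{examplecont}
Take the network \eqref{e:ex} with $a=(1,1)$, a large $\rho$, and any volume with $2\le v\le e^{-2}(\rho/2)^{L-1}$. Choose a state $x=(x_A,0)$ with $\rho/2\le x_A<\rho$. Only $r_1$ has a positive rate at $x$, and by convexity of $f$
\[
v\big(U(x+v^{-1}c^{r_1})-U(x)\big)\ge(L-1)\log x_A-\log v-1\ge1\,.
\]
Bernoulli's inequality and $U(x)\ge x_A$ then give
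\[
\Lv U^v(x)\ge vk_{r_1}U^{v-1}(x)\ge k_{r_1}(\rho/2)^{v/2}\,.
\]
Whatever $b$ is, for large $\rho$ this violates \eqref{e:main} at all these volumes. So any admissible threshold $v^*(\rho)$ grows at least like $\rho^{L-1}$.
\end{examplecont}

\begin{remark}
The absence of siphons entered only through $H\ge1$, at states having a coordinate $x_i\ge1$. This inequality still holds if, for each $i$, some input complex involves no species other than $s_i$. In particular, Theorem~\ref{t:main} remains true if only the proper subsets of $\Sp$ are required not to be siphons.
\end{remark}

\begin{remark}
Lemma~\ref{l:cone} also covers the deterministic model. Let $x>0$ and $z=\log x$, with $\|z\|_\infty>R$ for the constants \eqref{e:const}. Since $te^{-t}\le1$, along \eqref{e:ode} we have
\[
\frac{{\rm d}}{{\rm d}t}U(x)=\max_q x^{y^q}\sum_{r\in\R}k_re^{-g_r(z)}h_r(z)\le\max_qx^{y^q}\Big(K\bar k-M\min_rk_r\Big)<0\,.
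\]
For the networks of Definition~\ref{d:endo}, this is the decrease of the entropy outside a compact subset of $\Rr^d_{>0}$, which for $a=(1,\dots,1)$ is due to \cite[Theorem 7.5]{GMS}.
\end{remark}

\subsection{Conclusion}

The Lyapunov bound for \textsc{ase} networks follows from one lemma on finitely generated cones and two elementary estimates that hold up to the boundary. The resulting volume threshold has the optimal order in $\rho$. The radius $\rho_0$ is explicit but, like the constants of \cite{ADE2}, it is an iterated exponential whose height grows with $d$. We have not tried to determine its true size.

\end{document}
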